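\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Critical Exponents of the Raise and Peel Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the raise and peel model on an interval of length $L$, with equal adsorption and desorption rates.
We prove that avalanches of size $v$ have probability of order $v^{-3}$ up to a cutoff of order $L$, that the relaxation time is of order $L$, and that heights have logarithmic mean and variance, as predicted in the physics literature.
\end{abstract}

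\section{Introduction}
\label{sec:intro}

The raise and peel model is a random interface which grows one tile at a time and loses whole layers of tiles at once.
It was introduced by de Gier, Nienhuis, Pearce and Rittenberg~\cite{GNPR03,GNPR04}; a review is given in~\cite{AR07}.

Let $L\ge4$ be even.
A configuration is a sequence $h=(h_0,\dots,h_L)$ of non-negative integers with $h_0=h_L=0$ and $|h_{i+1}-h_i|=1$.
The \emph{flat} configuration is $(0,1,0,1,\dots,0)$.
Tiles fall at rate $1$ on each site $i\in\{1,\dots,L-1\}$.
If $i$ is a local maximum, nothing happens.
If it is a local minimum, $h_i$ increases by $2$.
If $h_{i-1}<h_i<h_{i+1}$, we take the first $j>i$ with $h_j=h_i$ and decrease $h_k$ by $2$ for every $i<k<j$.
This is an \emph{avalanche} to the right, and its \emph{size} is the odd number $j-i-1$.
If $h_{i-1}>h_i>h_{i+1}$, the mirror rule produces an avalanche to the left.
We write $h(t)$ for the configuration at time $t$.

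One can give different rates to growth and to avalanches.
We only consider equal rates, known as the Razumov--Stroganov point, where the model has been proposed as an example of self-organized criticality.
The stationary probability of an avalanche of size $v$ is expected to behave as $v^{-\tau}F(v/L^D)$, and the relaxation time as $L^z$.
Exact data for small systems~\cite{GNPR04}, simulations~\cite{ALR06,AWK13} and arguments based on conformal invariance led to the predictions
\[
\tau=3,\qquad D=1,\qquad z=1.
\]
On a ring, the total number of removed tiles has been studied by the Bethe ansatz~\cite{PPR18}, and its mean growth rate is known exactly~\cite{P19}.
These results do not give the size distribution of a single avalanche, and to our knowledge the value of $\tau$ has not been proved.

Let $p_{L,t}(v)$ be the probability that a tile dropped on a uniformly chosen site of $h(t)$ causes an avalanche of size $v$.
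The process has a unique stationary law $\pi_L$, and $t=\infty$ refers to this law.
The letters $c$ and $C$ denote positive constants which may change from line to line.
They do not depend on $L$, $t$, $v$ or the initial configuration.

\begin{theorem}
\label{thm:avalanche}
For every initial configuration, every odd $v\le L/2$ and every $t\in[v,\infty]$,
\[
c\,v^{-3}\le p_{L,t}(v)\le C\,v^{-3}.
\]
The upper bound also holds for $v>L/2$.
If $h(0)$ is flat and $1\le t\le v$, then
\[
p_{L,t}(v)\le C\,t^{-3}e^{-cv/t}.
\]
\end{theorem}

\begin{remark}
Avalanches have size less than $L$. Hence, for each $m>0$, the stationary moment $\sum_v v^m p_{L,\infty}(v)$ is of order $1$ if $m<2$, of order $\log L$ if $m=2$, and of order $L^{m-2}$ if $m>2$.
These are the moment exponents corresponding to $\tau=3$ and $D=1$.
All our estimates hold up to constant factors, and we do not prove convergence to a scaling function $F$.
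\end{remark}

Theorem~\ref{thm:avalanche} says that the power law is in place at scale $v$ after time $v$, whatever the initial state.
The whole system relaxes at the same speed.
Let $d_L(t)$ be the total variation distance between the law of $h(t)$ and $\pi_L$, maximized over initial configurations.

\begin{theorem}
\label{thm:relax}
For all $t\ge0$,
\[
c\,e^{-Ct/L}\le d_L(t)\le C\,e^{-ct/L}.
\]
In particular, the spectral gap of the generator lies between $c/L$ and $C/L$.
\end{theorem}

Our last result confirms the logarithmic roughness predicted in~\cite{GNPR04,ALR06}.

\begin{theorem}
\label{thm:height}
Let $h(0)$ be flat, let $t\le\infty$, and put $n=\min\{x,L-x,t\}$.
If $n\ge C$, then both $\E[h_x(t)]$ and $\Var[h_x(t)]$ lie between $c\log n$ and $C\log n$.
\end{theorem}

The reason for the exponent $3$ can be seen in space-time.
The history of fallen tiles defines a family of black paths and a dual family of white paths, which cannot cross each other.
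Together they form a critical percolation model, and $h(t)$ records which sites are connected through the past.
A tile at $i$ causes a long avalanche to the right when the cluster of $i$ meets the present time first at $i$ and then at a distant site $j$.
Near $i$ we see the last point in time of a large cluster.
A box of side $v$ contains on average a bounded number of such points, so this has probability of order $v^{-2}$.
Near $j$ we see the endpoint of a long interface between the two colours.
An interval of length $v$ contains on average a bounded number of these, which gives a further factor $v^{-1}$.

Several of the ingredients are classical.
The description of the model by Temperley--Lieb generators and its link with percolation go back to~\cite{PRGN02,GNPR04}, and the space-time picture for such generators appears in~\cite{AN94}.
The counting arguments are adapted from those for the universal half-plane arm exponents of lattice percolation, see~\cite[Appendix~A]{LSW02} and~\cite{N08}.
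The one deep input is the box-crossing theorem of Duminil-Copin, Li and Manolescu~\cite{DLM18}.
We use neither conformal invariance nor arm separation theorems.

The space-time picture is set up in \S\ref{sec:construction}, and the percolation facts we need are stated in \S\ref{sec:crossing}.
The upper and lower bounds of Theorem~\ref{thm:avalanche} are proved in \S\ref{sec:upper} and \S\ref{sec:lower}.
Theorems~\ref{thm:relax} and~\ref{thm:height} are proved in \S\ref{sec:relax} and \S\ref{sec:height}.
We always take $t$ finite. The case $t=\infty$ then follows from Theorem~\ref{thm:relax}, whose proof does not use the other two theorems.

\section{Graphical construction}
\label{sec:construction}

In this section we encode configurations by partitions, and express their evolution through paths in the plane.

\subsection*{Partitions}

Given $h$, write $i\sim j$ if $h_i=h_j\le h_k$ for all $k$ between $i$ and $j$.
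This is an equivalence relation on $\{0,\dots,L\}$, and equivalent sites have the same parity.
The sites of height zero, which include $0$ and $L$, form the \emph{ground class}.

We have $h_{i+1}>h_i$ if and only if the class of $i$ has an element larger than $i$, and similarly on the left.
So the partition determines $h$.
Moreover, a tile at $i$ causes an avalanche of size $v$ to the right if and only if
\begin{equation}
\label{eq:avalanche}
\text{$i$ and $j=i+v+1$ are the two smallest elements of a class.}
\end{equation}
In that case $i+1\sim j-1$, and neither $i$ nor $i+1$ belongs to the ground class.

\begin{lemma}
\label{lem:update}
A tile at $i$ merges the classes of $i-1$ and $i+1$, and moves $i$ to a class of its own.
It makes no other change to the partition.
\end{lemma}

\begin{proof}
Let $H=h_i$.
If $i$ is a local maximum, it is already alone in its class and $i-1\sim i+1$.

If $i$ is a local minimum, it becomes a local maximum.
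Raising it removes the only obstacle between the classes of $i-1$ and $i+1$, which have height $H+1$.
Other relations between sites different from $i$ are unaffected.

Now suppose that the interval $(i,j)$ is lowered.
Before the move, this interval is a union of classes.
The lowest of them contains $i+1$ and $j-1$. It descends to height $H-1$ and joins the class of $i-1$.
The others end at heights at least $H$, so the sites $i+1$ and $j-1$ separate them from everything outside the interval.
The new minimum on $(i,j)$ is $H-1$, so the only relations across the interval which are destroyed are those at height $H$.
Since $h_{i-1}=H-1$, these are exactly the relations between $i$ and the rest of its class.
Avalanches to the left are symmetric.
\end{proof}

\subsection*{Black and white paths}

Place independent Poisson processes of rate $1$ on the vertical lines $\{i\}\times\R$, $i\in\Z$, and call their points \emph{marks}.
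Time runs upwards.
Colour the even lines black and the odd lines white.
At each mark $(i,s)$, draw the horizontal \emph{bridge} $[i-1,i+1]\times\{s\}$ in the colour of the lines $i\pm1$.
The point $(i,s)$ takes the colour of the bridge, so the line $i$ is cut there.

A \emph{path} is a continuous curve of a single colour.
Paths of different colours are disjoint.
The colouring of a region depends only on the marks within horizontal distance $1$ of it.
Its law is invariant under vertical translations, and a horizontal translation by $1$ exchanges the colours.
Distances and diameters refer to the supremum norm.

To run the process, drop a tile on $i$ at time $s$ for each mark $(i,s)$ with $1\le i\le L-1$ and $s>0$.
Colour $[0,L]\times[0,t]$ using only these marks, so that its two vertical sides are black and uncut.
A \emph{cluster} is a maximal set of points joined by paths in this rectangle.
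The \emph{sites} of a cluster are the $i$ for which it contains $(i,t)$.
By Lemma~\ref{lem:update} and induction over the marks, $i\sim j$ in $h(t)$ if and only if $(i,t)$ and $(j,t)$ are connected once we identify the points $(k,0)$ and $(k',0)$ for all $k\sim k'$ in $h(0)$.

We record two consequences.
First, on $\Sigma=[1,L-1]\times\R$ the colouring of the rectangle agrees with that of the plane, and the cluster of a site outside the ground class is contained in $\Sigma$.
Second, if $h(0)$ is flat, every class of $h(t)$ other than the ground class is the set of sites of a single cluster.

\section{Crossing estimates}
\label{sec:crossing}

The black paths form continuum percolation with equal rates of cuts and bridges.
This is the self-dual quantum random-cluster model with $q=1$.
We use the following known facts about it.

\medskip\noindent
\textbf{Box crossing}~\cite{DLM18}.
For each $\rho\ge1$ there is $c_\rho>0$ with the following property.
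Take a rectangle with sides parallel to the axes, side lengths at least $4$ and aspect ratio at most $\rho$.
For either colour and either direction, it is crossed in that direction by a path of that colour with probability at least $c_\rho$.

\medskip\noindent
\textbf{FKG and BK inequalities}~\cite{BG91}.
An event is \emph{black-increasing} if it is preserved by adding marks on odd lines and removing marks from even lines.
It is \emph{white-increasing} if it is preserved by the opposite changes.
Two events which are increasing for the same colour are positively correlated.
Since marks in disjoint regions are independent, this remains true if the preferred colour depends on the region.
The probability that a rectangle has $k$ disjoint crossings of a given colour and direction is at most the $k$-th power of the probability that it has one.

\medskip
We also use two basic properties of Poisson processes.
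The first is the spatial Markov property.
Let $K$ be the set of points joined to a fixed segment by black paths inside a fixed region.
Given $K$, the cuts of black lines and the black bridges which do not touch $K$ are still independent Poisson processes.
The second is Mecke's formula.
If the events $E_i(s)$ depend only on marks before time $s$, then for $I\subseteq\Z$ and an interval $J$,
\begin{equation}
\label{eq:mecke}
\E\big[\#\{\text{marks }(i,s)\in I\times J:\ E_i(s)\text{ occurs}\}\big]
=\sum_{i\in I}\int_J\Pb[E_i(s)]\,ds .
\end{equation}

\begin{lemma}
\label{lem:few}
Let $r\ge100$ and let $B$ be a square of side at most $10r$.
Let $N$ be the largest number of pairwise disjoint paths which meet $B$ and have diameter at least $r$.
Then $\E[N^4]\le C$.
\end{lemma}

\begin{proof}
Cover $B$ by a bounded number of squares of side $r/4$.
Each of the paths meets one of them and leaves the concentric square of side $r/2$.
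It therefore crosses, in the short direction, one of a bounded number of rectangles with sides $r/2$ and $r/8$.
A long crossing of the other colour prevents this, so each such crossing has probability at most $1-c$.
By the BK inequality, the number of disjoint crossings of each rectangle has an exponential tail, uniformly in $r$.
\end{proof}

\section{Upper bound for avalanches}
\label{sec:upper}

In this section we prove the two upper bounds in Theorem~\ref{thm:avalanche}.
We treat the two ends of an avalanche separately.

Fix $r\ge400$ and let $W(i,s)=[i-r,i+r]\times[s-r,s]$.
Using the colouring of the plane given by the marks before time $s$, define two events.
\begin{itemize}
\item $E_i(s)$: the set of points joined to $(i,s)$ by paths in $W(i,s)\cap\Sigma$ reaches distance $r$ from $(i,s)$, and has no other point at time $s$.
\item $E'_j(s)$: both $(j-1,s)$ and $(j,s)$ are joined by paths in $W(j,s)$ to points at distance $r$ from $(j,s)$.
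\end{itemize}
Their probabilities do not depend on $s$.

\begin{proposition}
\label{prop:ends}
If $400\le r\le L$, then
\[
\sum_{i=1}^{L-1}\Pb[E_i(s)]\le\frac{CL}{r^2}
\qquad\text{and}\qquad
\Pb[E'_j(s)]\le\frac Cr\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Fix a square $B$ of side $r/4$.
For each mark $(i,s)\in B$ with $1\le i\le L-1$ at which $E_i(s)$ occurs, choose a path of diameter $r/4$ in $W(i,s)\cap\Sigma$ which starts immediately below the mark.

We claim that these paths are disjoint.
Suppose that those of $(i,s)$ and $(i',s')$ meet, where $s<s'$.
Both lie within distance $r/2$ of $(i,s)$.
Follow the first path to a common point, and then follow the second towards $(i',s')$ until it first reaches time $s$.
The point reached is not $(i,s)$, because the line $i$ is cut there.
This contradicts $E_i(s)$ and proves the claim.

By Lemma~\ref{lem:few} and~\eqref{eq:mecke}, the sum of $\Pb[E_i(s)]$ over any interval of length $r/4$ is at most $C/r$.
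Covering $[1,L-1]$ by at most $CL/r$ intervals gives the first bound.

For the second, note that $\Pb[E'_j(s)]$ does not depend on $j$.
Consider the even $j\in[0,r/4]$ for which $E'_j(s)$ occurs.
For each of them choose a black path of diameter $r/4$ in $W(j,s)$ starting at $(j,s)$.
If the paths of $j<j'$ met, they would contain a black path from $(j,s)$ to $(j',s)$, at times at most $s$ and within distance $r/2$ of $(j',s)$.
This path would enclose the white point $(j'-1,s)$, contradicting $E'_{j'}(s)$.
So the paths are disjoint, and Lemma~\ref{lem:few} gives $\frac r8\,\Pb[E'_j(s)]\le C$.
\end{proof}

We now bound $p_{L,t}(v)$.
By symmetry it suffices to treat avalanches to the right.
Put $r=\frac14\min\{v,t\}$, and suppose first that $r\ge400$.

Assume that~\eqref{eq:avalanche} holds at time $t$.
Each of the sites $i$, $j-1$ and $j$ is equivalent to a site at distance at least $v-1$.
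Its cluster must reach either that site or time $0$, and it stays in $\Sigma$.
Also, $i$ is equivalent to no other site within distance $r$.
Hence $E_i(t)$ and $E'_j(t)$ occur.
These events depend on disjoint sets of marks, so
\[
\frac1{L-1}\sum_{i=1}^{L-1}\Pb[\eqref{eq:avalanche}\text{ holds at time }t]
\le\frac1{L-1}\cdot\frac{CL}{r^2}\cdot\frac Cr\le\frac C{r^3}.
\]
This proves $p_{L,t}(v)\le Cv^{-3}$ for $v\le t$, the case $r<400$ being trivial.

Finally, let $h(0)$ be flat and $1600\le t\le v$.
Under~\eqref{eq:avalanche}, the sites $i$ and $j$ belong to a single cluster.
So the rectangle $[i+r+3,j-r-3]\times[0,t]$ is crossed horizontally by a path of their colour.
This event is independent of $E_i(t)$ and $E'_j(t)$.
The rectangle contains $\lfloor v/(6t)\rfloor$ squares of side $t$ whose colourings are independent.
Each of them is crossed vertically by the other colour with probability at least $c$.
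The last display therefore gains a factor $Ce^{-cv/t}$.
For $1\le t<1600$, the same argument with squares of side $1600$ bounds the probability of~\eqref{eq:avalanche} by $Ce^{-cv}$, which is enough.

\section{Lower bound for avalanches}
\label{sec:lower}

Here we finish the proof of Theorem~\ref{thm:avalanche}.
We first build each end of an avalanche, with its paths leaving through prescribed corridors, and then join the corridors.

\subsection*{The two ends}

Let $r\ge100$ and define
\[
I_k=[(8k-1)r,(8k+1)r]\quad(k=-1,0,1),\qquad
Q_s=[-9r,9r]\times[-r,s],
\]
together with $T=I_0\times[-14r,-r]$.
Let $Z_s$ be the set of even $x$ such that $(x,s)$ is joined to the bottom of $Q_s$ by a black path in $Q_s$.
For even $x$ and $s\in[0,2r]$, let $A(x,s)$ be the event that the following hold, in the colouring given by the marks before time $s$.
\begin{enumerate}
\item[(a)] The rectangles $I_{-1}\times[-20r,s]$ and $I_1\times[-8r,s]$ have white vertical crossings.
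\item[(b)] A black path in $Q_s\cup T$ joins $(x,s)$ to the bottom of $T$.
\item[(c)] $Z_s=\{x\}$.
\end{enumerate}
Define $A'(x)$ in the same way with $s=0$, with the roles of $I_{-1}$ and $I_1$ exchanged in (a), and with (c) replaced by $\min Z_0=x$.

\begin{proposition}
\label{prop:build}
There are even $x,x'\in[-9r,9r]$ and $s\in[0,2r]$ such that
\[
\Pb[A(x,s)]\ge c\,r^{-2}
\qquad\text{and}\qquad
\Pb[A'(x')]\ge c\,r^{-1}.
\]
\end{proposition}

\begin{proof}
Let $K$ be the set of points joined to the bottom of $T$ by black paths in $Q_0\cup T$.
Consider three events.
\begin{itemize}
\item $G_1$: the rectangle $I_0\times[-14r,0]$ has a black vertical crossing.
\item $G_2$: the rectangles $I_{-1}\times[-20r,2r]$ and $I_1\times[-8r,2r]$ have white vertical crossings, and $[-9r,9r]\times[r,2r]$ has a white horizontal crossing.
\item $G_3$: no black vertical crossing of $Q_0$ is disjoint from $K$.
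\end{itemize}
The first two are independent, so $\Pb[G_1\cap G_2]\ge c$ by box crossing and FKG.

The event $G_1$ is determined by $K$.
Given $K$, both $G_2$ and $G_3$ are white-increasing in the remaining marks.
Moreover, the black part of $Q_0\setminus K$ can be obtained from an unconditioned colouring by deleting the pieces of lines in $K$ and the bridges touching $K$.
Therefore
\[
\Pb[G_3\mid K]\ge\Pb[Q_0\text{ has no black vertical crossing}]\ge c.
\]
The FKG inequality, applied conditionally on $K$, shows that $G=G_1\cap G_2\cap G_3$ has probability at least $c$.

Suppose that $G$ occurs.
Let $S$ be the supremum of the times reached by black paths in $Q_{2r}$ which start at its bottom.
By $G_1$ and $G_2$ we have $0<S<2r$ almost surely.
The supremum is reached at a mark $(X,S)$ on a black line.

We check that $A(X,S)$ occurs.
Condition (a) follows from $G_2$.
Almost surely no other line is cut at time $S$, so any other element of $Z_S$ would give a path reaching a later time.
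This proves (c).
A black path from the bottom of $Q_S$ to $(X,S)$ begins with a vertical crossing of $Q_0$, which meets $K$ by $G_3$.
This proves (b).
By~\eqref{eq:mecke},
\[
c\le\Pb[G]\le\sum_x\int_0^{2r}\Pb[A(x,s)]\,ds.
\]
The sum has at most $Cr$ terms, which gives the first claim.

On the mirror image of $G$, the set $Z_0$ is non-empty and all its elements satisfy (b).
Hence $A'(\min Z_0)$ occurs.
So $\sum_x\Pb[A'(x)]\ge c$, which gives the second claim.
\end{proof}

\subsection*{Joining the ends}

Suppose that $20000\le v\le\min\{L/2,t\}$, and put $r=v/200$.
Let $i\in[L/10,L/5]$ be even and let $j=i+v+1$.
Take $x$, $x'$ and $s$ from Proposition~\ref{prop:build}.
Let $A$ be the translate of $A(x,s)$ under which $(x,s)$ goes to $(i,t)$.
Let $A'$ be the translate of $A'(x')$ under which $(x',0)$ goes to $(j,t)$.
Both translations preserve colours.

We call the translates of $Q_s$ and $Q_0$ the left and right \emph{cores}.
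Below each core there are three vertical \emph{corridors}: the translate of $T$, and the parts of the two rectangles in (a) which lie below the core.
Label them by their depths before translation, $d\in\{8r,14r,20r\}$.
The corridors labelled $8r$ are the inner pair, and those labelled $20r$ are the outer pair.

For each $d$, let $R_d$ be the smallest rectangle with time interval $[t-d,t-d+r]$ which spans the full width of both corridors labelled $d$.
Let $U_d$ be the union of $R_d$ and these two corridors.
Since $s\le2r$, the three sets $U_d$ are at distance at least $3r$ from each other.
The whole construction lies in
\[
[i-18r,j+18r]\times[t-22r,t]\subseteq(1,L-1)\times(0,t].
\]
Let $J$ be the event that $R_{14r}$ has a black horizontal crossing, while $R_{8r}$ and $R_{20r}$ have white horizontal crossings.
Then $\Pb[J]\ge c$.

Let $\mathcal F$ be generated by the marks which cannot affect the colouring of the sets $U_d$.
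It determines the colouring of both cores, and hence the conditions on $Z_s$ and $Z_0$.
Given $\mathcal F$, the events $A$, $A'$ and $J$ are black-increasing in the marks near $U_{14r}$, and white-increasing in those near $U_{8r}\cup U_{20r}$.
By FKG,
\[
\Pb[A\cap A'\cap J\mid\mathcal F]\ge\Pb[A\mid\mathcal F]\,\Pb[A'\mid\mathcal F]\,\Pb[J].
\]
The first two factors depend on different cores, so they are independent.
Taking expectations,
\begin{equation}
\label{eq:glued}
\Pb[A\cap A'\cap J]\ge c\,v^{-3}.
\end{equation}

It remains to check that~\eqref{eq:avalanche} holds on this event.
The crossing of $R_d$ meets the vertical crossings of both corridors labelled $d$.
Thus $i$ and $j$ are sites of the same black cluster $\mathcal C$.
For the same reason, the two inner white vertical crossings are joined to each other, and so are the two outer ones.
By (b), each of $i$ and $j$ lies between the upper endpoints of the two white crossings of its core.

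The outer white connection separates $\mathcal C$ from time $0$, so the class of $i$ is exactly the set of sites of $\mathcal C$.
The inner and outer white connections together force each such site $y$ to lie between the two white crossings of one of the cores.
Follow a black path from $(y,t)$ to the other core.
It cannot cross these two white crossings, so it first leaves its core through the bottom.
In the left core, condition (c) gives $y=i$.
In the right core, the condition on $\min Z_0$ gives $y\ge j$.
This is~\eqref{eq:avalanche}.

Summing~\eqref{eq:glued} over the allowed values of $i$ gives $p_{L,t}(v)\ge cv^{-3}$.

\subsection*{Small avalanches}

Let $v<20000$, and take $i\ge1$ with $j=i+v+1\le L-1$.
With probability at least $c$, the marks on the lines $i-1,\dots,j+1$ during $[t-1,t]$ are exactly the following, in this order:
\[
i,\,i+2,\dots,j;\qquad i+1,\,i+3,\dots,j-1;\qquad i+2,\,i+4,\dots,j-2.
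\]
By Lemma~\ref{lem:update}, the first group isolates the sites $i,i+2,\dots,j$.
The second merges them into one class, and the third reduces this class to $\{i,j\}$.
Since $v\le L/2$ is odd and $L\ge4$, there are $L-v-2\ge cL$ choices of $i$.
This completes the proof of Theorem~\ref{thm:avalanche}.

\section{The relaxation time is linear}
\label{sec:relax}

We turn to Theorem~\ref{thm:relax}.
Run the process from all initial configurations with the same marks.

Suppose that a black path joins the two vertical sides of $[0,L]\times[0,t]$.
Then no white path joins time $t$ to time $0$, and all black paths which do so belong to one cluster.
The identifications at time $0$ are then irrelevant, so $h(t)$ does not depend on $h(0)$.
The rectangle contains $\lfloor t/L\rfloor$ squares of side $L$ with independent colourings.
Hence the black path is missing with probability at most $(1-c)^{\lfloor t/L\rfloor}$.
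This proves that $\pi_L$ is unique and that $d_L(t)\le Ce^{-ct/L}$.

For the lower bound, let $h$ start from the flat configuration, and let $\tilde h$ start from $(0,1,2,1,2,\dots,2,1,0)$.
In $h(0)$ all even sites belong to the ground class.
In $\tilde h(0)$ each even site other than $0$ and $L$ is alone in its class.
By the graphical construction, the ground class of $\tilde h(t)$ is contained in that of $h(t)$.

Let $M$ be the set of configurations whose ground class meets $[L/3,2L/3]$.
Suppose that $[L/3,2L/3]\times[0,t]$ has a black vertical crossing, and that $[L/9,2L/9]\times[0,t]$ and $[7L/9,8L/9]\times[0,t]$ have white vertical crossings.
Then $h(t)\in M$ and $\tilde h(t)\notin M$.
For $L\ge36$, each of these crossings can be assembled from at most $C(1+t/L)$ crossings of rectangles of bounded aspect ratio.
By FKG and independence,
\[
2\,d_L(t)\ge\Pb[h(t)\in M]-\Pb[\tilde h(t)\in M]\ge c\,e^{-Ct/L}.
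\]
For $L<36$ we use instead the event that no tile falls before time $t$.

The spectral gap is the smallest real part of a non-zero eigenvalue of minus the generator.
For a finite chain with a unique stationary law it equals $\lim_{t\to\infty}-t^{-1}\log d_L(t)$, which gives the last assertion of the theorem.

\section{The interface is logarithmically rough}
\label{sec:height}

We conclude with the proof of Theorem~\ref{thm:height}, which writes the height as a sum of weakly dependent contributions from dyadic scales.

Say that a class or a cluster \emph{straddles} $x$ if it has sites strictly on both sides of $x$.
There is exactly one straddling class at each height below $h_x(t)$, at most one at height $h_x(t)$, and none above.

Let $B_k=[x-2^k,x+2^k]\times[t-2^k,t]$, and let $m$ be the largest integer with $2^m\le n-2$.
For $8\le k\le m$, let $N_k$ be the number of straddling clusters contained in $B_k$ but not in $B_{k-1}$.
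Let $N_{m+1}$ be the number of straddling clusters which are not contained in $B_m$ and whose sites are outside the ground class.
Since $h(0)$ is flat and $B_7$ contains a bounded number of sites,
\begin{equation}
\label{eq:sum}
\Big|\,h_x(t)-\sum_{k=8}^{m+1}N_k\,\Big|\le C.
\end{equation}

A straddling cluster has $(x,t)$ in its convex hull.
So if it is counted by $N_k$, its diameter is at least $2^{k-1}$.
It also comes within distance $n$ of $(x,t)$, because it has a site on each side of $x$ and meets the segment $\{x\}\times[0,t]$.
Lemma~\ref{lem:few} therefore gives
\begin{equation}
\label{eq:moment}
\E[N_k^4]\le C\qquad(8\le k\le m+1).
\end{equation}
For $k\le m$, the variable $N_k$ is determined by the marks in $B_{k+1}$.

An \emph{arch} is a path, at times at most $t$, which joins two points at time $t$ on opposite sides of $x$.
For $k\ge l+4$, let $O_{l,k}$ be the event that $B_{k-1}\setminus B_{l+2}$ contains arches of both colours.
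Three rectangle crossings produce an arch of a given colour at a given scale.
By box crossing, FKG and independence of separated scales,
\begin{equation}
\label{eq:arches}
\Pb[O_{l,k}^{\,c}]\le Ce^{-c(k-l)}.
\end{equation}
On $O_{l,k}$, every cluster meeting $B_{l+2}$ is contained in $B_{k-1}$, whatever the marks in $B_{l+1}$ are.
Thus $N_k\mathbf 1_{O_{l,k}}$ does not depend on those marks.
By~\eqref{eq:moment} and~\eqref{eq:arches},
\[
|\Cov(N_l,N_k)|=\big|\Cov\big(N_l,N_k\mathbf 1_{O_{l,k}^{\,c}}\big)\big|\le Ce^{-c(k-l)}.
\]
Together with~\eqref{eq:sum} and~\eqref{eq:moment}, this bounds both the mean and the variance of $h_x(t)$ by $Cm$.

For the lower bounds, fix a large integer $q$.
Let $J_l$ be the event that $B_l\setminus B_{l-1}$ contains $q+1$ nested arches of alternating colours, at distance at least $2$ from $B_{l-1}$ and from the vertical sides of $B_l$.
This event belongs to the $\sigma$-field $\mathcal F_l$ generated by the marks in $B_l\setminus B_{l-1}$.
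By box crossing and FKG, there are $l_0\ge8$ and $c_q>0$, depending only on $q$, such that $\Pb[J_l]\ge c_q$ for $l_0\le l\le m$.
On $J_l$ the $q$ inner arches belong to distinct clusters contained in $B_l$, so $N_l\ge q$.
By~\eqref{eq:sum},
\[
\E[h_x(t)]\ge c_q(m-l_0)-C.
\]

Next we estimate the effect of $J_l$ on the other terms of the sum.
For $k\le l-2$, the variable $N_k$ is independent of $J_l$.
For $k\ge l+4$,
\[
\E[N_k\mid J_l]\ge\E[N_k\mathbf 1_{O_{l,k}}]\ge\E[N_k]-Ce^{-c(k-l)}.
\]
The remaining terms are non-negative and have bounded means.
Hence $\E[h_x(t)\mid J_l]-\E[h_x(t)]\ge q-C$, with $C$ independent of $q$.

Choose $q$ so that this difference is at least $1$.
Then the variance of $\E[h_x(t)\mid\mathcal F_l]$ is at least $\Pb[J_l]\ge c_q$.
The $\sigma$-fields $\mathcal F_l$ are independent, so Bessel's inequality gives
\[
\Var[h_x(t)]\ge\sum_{l=l_0}^m\Var\big[\E[h_x(t)\mid\mathcal F_l]\big]\ge c_q(m-l_0).
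\]
Since $m$ is of order $\log n$, Theorem~\ref{thm:height} follows.

\end{document}
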